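# Sharp rates and the exact threshold for the local limit in the Capasso–Flandoli model of angiogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capasso and Flandoli proved a law of large numbers, without a rate, for $N$ branching vessel tips that interact with their past trajectories through fixed smooth kernels. We prove the optimal rate $N^{-1/2}$ under their hypotheses. We then let the kernels shrink to width $\varepsilon$ and show that the error in the vessel density is of exact order $(N\varepsilon^{d-1})^{-1/2}$. For their anastomosis rate, and also for the unsaturated linear rate, the system converges to the local kinetic equation if and only if $N\varepsilon^{d-1}\to\infty$.

## 1. Model and results

### 1.1 The model

Fix $d\ge2$ and $T>0$. Start with $N$ tips whose positions and velocities are i.i.d. with law $p_0$. Set
$$Q_t=\frac1N\sum_{i\text{ active}}\delta_{(X^i_t,V^i_t)},\qquad \Lambda_t(g)=\int_0^tQ_s\big(|v|g(x)\big)\,ds,\qquad \eta_j(t,\cdot)=K_j*\Lambda_t\quad(j=1,2).$$
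Thus $N\Lambda_t$ is arc length on the vessel network. Active tips and the growth factor $c$ obey
$$dX^i=V^i\,dt,\qquad dV^i=\big[F(\nabla c(t,X^i))-kV^i\big]dt+\sigma\,dw^i,\qquad \partial_tc=\nu\Delta c+S-\eta_1c,$$
with independent Brownian motions $w^i$ and $c(0)=c_0$.

A tip dies at rate $h(\eta_2(t,X^i_t))$ (anastomosis) and gives birth at its position at rate $\alpha(c(t,X^i_t))$. Tips are also born on the network with intensity $\beta(c(t,x))N\Lambda_t(dx)\,dt$. Newborn velocities have density $G$.

Throughout we assume:

- $k,\sigma,\nu>0$, $\ 0\le S\in C_b^1$, and $0\le c_0\in C_b^2$;
- $F,\alpha,\beta$ are bounded and Lipschitz, and $\alpha,\beta\ge0$;
- $h\ge0$ is Lipschitz, possibly unbounded;
- $G$ is bounded, and $G$ and $p_0$ have compact support.

This includes the model of [1], where $h(r)=\gamma r/(1+r)$. The system is constructed from jump to jump by Girsanov's theorem. Lemma 1 below excludes explosion.

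The mean field system is
$$\begin{gathered}\partial_tp+v\cdot\nabla_xp+\operatorname{div}_v\big([F(\nabla\bar c)-kv]p\big)=\tfrac{\sigma^2}2\Delta_vp+G(v)\Big(\alpha(\bar c)\!\int\! p\,dv'+\beta(\bar c)\rho\Big)-h(\bar\eta_2)p,\\ \rho_t=\int_0^t\!\!\int|v|\,p_s\,dv\,ds,\qquad\bar\eta_j=K_j*\rho,\qquad\partial_t\bar c=\nu\Delta\bar c+S-\bar\eta_1\bar c,\end{gathered}\tag{1}$$
with data $p_0,c_0$. In a solution, $p$ is a weakly continuous family of nonnegative measures with $\sup_tp_t(1+|v|)<\infty$, tested against $C_b^{1,2}$ functions. The $\bar\eta_j$ are bounded, and $\bar c$ is a bounded mild solution.

We consider two settings.

**(A) Fixed kernels.** $0\le K_j\in C_b^1$, as in [1].

**(B) Shrinking kernels.** $K_j=\varepsilon^{-d}\chi_j(\cdot/\varepsilon)$ with $0<\varepsilon\le1$, where the $\chi_j$ are $C^1$ probability densities supported in the unit ball. Also, $p_0$ has a bounded density.

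In (B), the *local system*, denoted by $\varepsilon=0$, is (1) with $\bar\eta_1=\bar\eta_2=\rho$.

### 1.2 Previous results

Capasso and Flandoli [1] proved that in setting (A), with their saturated $h$, system (1) is well posed and $(Q,c)\to(p,\bar c)$ in probability. Catellier, D'Angelo and Ricci [2] treated a related model with linear anastomosis and fixed kernels. Both arguments use compactness and give no rate. Further qualitative limits for path-dependent branching systems are in [3, 4].

Rates for interacting branching diffusions were obtained by Fontbona and Muñoz-Hernández [5]. Cao, Ren and Tan [6] proved a weak error $O(1/N)$ for smooth coefficients and elliptic noise. For shrinking kernels, there are rates for kinetic particles [7] and for branching Keller–Segel particles [8]. Flandoli and Huang [9] reach the scale $N\varepsilon^d\asymp1$ for proliferating Brownian particles. In [5–9], particles interact through their current states, so these results do not cover interaction with the network.

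Local kinetic equations of the same type as (1), with somewhat different coefficients, were derived formally by Bonilla et al. [10] and analysed by Carpio and Duro [11]. I know of no earlier rate for the model of [1], and no rigorous derivation of its local limit.

### 1.3 New results

System (1) is well posed in all these cases (Proposition 5). Put
$$e_j=\eta_j-\bar\eta_j,\qquad\mathcal E=|e_1|+|e_2|+|c-\bar c|+|\nabla c-\nabla\bar c|.$$
Below, $f$ is any function with $\|f\|_{C_b^2}\le1$. Constants do not depend on $N$, $\varepsilon$ or $f$.

**Theorem 1.** In setting (A),
$$\mathbb E\sup_{t\le T}|Q_t(f)-p_t(f)|+\mathbb E\sup_{t\le T,\,x}\frac{\mathcal E(t,x)}{1+|x|}\le\frac C{\sqrt N}.$$

This rate is optimal, by the central limit theorem at $t=0$, whenever $p_0$ is not a point mass.

**Theorem 2.** In setting (B), let $\delta=(N\varepsilon^{d-1})^{-1/2}\le1$. Then
$$\mathbb E\sup_{t\le T}|Q_t(f)-p_t(f)|+\mathbb E\int\sup_{t\le T}\mathcal E(t,x)\,dx\le C\delta .$$
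Conversely, for every choice of the data there are $t_0,\gamma_0>0$ such that
$$\mathbb E\|e_j(t_0)\|_{L^1}\ge\gamma_0\delta\qquad\text{whenever }\varepsilon,\delta\le\gamma_0,\quad j=1,2.$$

Let $(p^0,\rho^0,c^0)$ solve the local system, and let $\mathcal E^0$ be $\mathcal E$ computed relative to this solution. Put
$$\omega(\varepsilon)=\varepsilon+\sup_{|\xi|\le\varepsilon}\|p_0(\cdot+\xi,\cdot)-p_0\|_{L^1},$$
which tends to $0$ with $\varepsilon$.

**Theorem 3.** Consider setting (B).

(a) If $\delta\le1$, then
$$\mathbb E\sup_{t\le T}|Q_t(f)-p^0_t(f)|+\mathbb E\sup_{t\le T}\|\mathcal E^0(t)\|_{L^1}\le C(\delta+\omega(\varepsilon)).$$

(b) Let $\varepsilon=\varepsilon_N\to0$. If $N\varepsilon_N^{d-1}\to\infty$, then for every $f$
$$\sup_{t\le T}|Q_t(f)-p_t^0(f)|+\sup_{t\le T}\|c(t)-c^0(t)\|_{C_b^1}\to0\quad\text{in probability}.\tag{2}$$

(c) Suppose that $\chi_2(0)>0$, that $h$ is nondecreasing, and that $h(0)=0<h(r)$ for $r>0$. If $\varepsilon_N\to0$ and (2) holds for every $f$, then $N\varepsilon_N^{d-1}\to\infty$.

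For example, if $p_0$ has bounded variation, the choice $\varepsilon=N^{-1/(d+1)}$ gives the rate $N^{-1/(d+1)}$ in (a). The range in (b) includes kernels much narrower than the distance $N^{-1/d}$ between tips. We do not claim that $\delta$ is optimal for smooth observables, and we do not identify the limit when $N\varepsilon^{d-1}$ stays bounded.

The exponent $d-1$ appears because a Langevin path has expected length $O(\varepsilon)$ in a ball of radius $\varepsilon$ (Lemma 2). The main step, Lemma 4, turns this into a moment inequality for the interacting system of the same form as Rosenthal's inequality for independent variables.

Testing against a backward equation and using Gaussian majorants are classical ideas; see [7] and [11, §2] for related uses. The domination in Lemma 1 comes from [1].

## 2. Preliminaries

We write $\lesssim$ for inequalities whose constants depend only on the data, $T$ and moment exponents. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $I$ always denotes a time interval. Put
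$$z=(x,v),\qquad \langle v\rangle=1+|v|,\qquad m(z)=e^{-|x|-|v|},$$
$$u^G(s,x)=\int u(s,x,v)G(v)\,dv,\qquad Q[\phi]=\int_0^TQ_s(\phi_s)\,ds.$$
Fix $R$ such that $|x|,|v|\le R$ on the supports of $p_0$ and $G$.

The tips are driven by the field
$$\theta=(b,a,\lambda,\mu)=\big(F(\nabla c),\,h(\eta_2),\,\alpha(c),\,\beta(c)\big).$$
A *frozen field* is a deterministic bounded Borel field $\theta(t,x)$ with $|b|\le\|F\|_\infty$, $a\ge0$, $0\le\lambda\le\|\alpha\|_\infty$ and $0\le\mu\le\|\beta\|_\infty$. Sections 2 and 3 also apply to tips driven by a frozen field. Their constants do not depend on the death rate $a$.

### 2.1 Family sizes

**Lemma 1.** There are i.i.d. variables $Z_1,\dots,Z_N\ge1$, with all moments finite and law independent of $N$ and $\varepsilon$, such that
$$\sum_{i\text{ in the family of initial tip }l}\ \sup_t\,(1+|X^i_t|+|V_t^i|)\le Z_l .$$

*Proof.* Label tips by their genealogy. Give each its own Brownian motion and Poisson clocks, run from its birth, and let $\xi_i=1+\sup_{[0,T]}|w^i|$. Since $b$ is bounded, the speed of tip $i$ and the length of its vessel are at most $C\xi_i$. The tip and its vessel therefore produce children at rate at most $C\xi_i$.

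By thinning, the families are contained in independent branching processes in which individual $i$ gives birth at rate $C\xi_i$. In one such process, $Z(t)=\sum_{i\text{ born by }t}\xi_i$ jumps at rate $CZ(t)$ by an independent copy of $\xi$. For $r\ge1$ and integer $q$ we have $r\,\mathbb E[(r+\xi)^q-r^q]\lesssim r^q$. Stopping and Gronwall's lemma show that $Z(T)$ has all moments.

The number of tips in the family, their speeds and their distances from the origin are all at most $CZ(T)$. Take $Z_l=CZ(T)^2$. ∎

Write $\Xi=N^{-1}\sum_lZ_l^2$. Its moments are bounded uniformly in $N$. Since $\eta_j\le T\|K_j\|_\infty\Xi$, all martingales below have moments of every order.

### 2.2 The free motion

Let $P_t$ be the semigroup of $\mathcal L=v\cdot\nabla_x-kv\cdot\nabla_v+\frac{\sigma^2}2\Delta_v$. Let $\tilde P_t$ be the same semigroup with $2\sigma$ in place of $\sigma$. Both processes have the form
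$$X_t=x+\frac{1-e^{-kt}}k\,v+\xi_t,\qquad V_t=e^{-kt}v+\zeta_t,\qquad\xi_t=\int_0^t\zeta_s\,ds.$$
Here $(\xi_t,\zeta_t)$ is centred Gaussian, with covariance comparable to $\operatorname{diag}(t^3\mathrm{Id},t\,\mathrm{Id})$ for $t\le T$. Differentiating the Gaussian density gives
$$|P_tg|+\sqrt t\,|\nabla_vP_tg|\lesssim\tilde P_t|g|.\tag{3}$$
Define
$$U\psi(s)=\int_s^TP_{r-s}\psi_r\,dr,\qquad J_\tau\psi(s)=\int_s^T\frac{(r-s)^{\tau-1}}{\Gamma(\tau)}\tilde P_{r-s}\psi_r\,dr.$$
Then $J_\tau J_{\tau'}=J_{\tau+\tau'}$.

**Lemma 2.** For all $y$ and all $r>0$, we have $J_1\big(|v|1_{B(y,r)}(x)\big)\lesssim r$ everywhere.

*Proof.* Use $|V_t|\le|\zeta_t|+e^{-kt}|v|$. Since $d\ge2$, the first term contributes at most
$$C\int_0^\infty t^{1/2}\min\{1,(rt^{-3/2})^d\}\,dt\lesssim r.$$

The second term is the speed of the point $X_t-\xi_t$ along the line $x+\mathbb Rv$. Times $t\le r^{2/3}\wedge T$ therefore contribute at most $2\,\mathbb E(r+\sup_{t\le r^{2/3}\wedge T}|\xi_t|)\lesssim r$.

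Now let $t\in[\tau,2\tau]$ with $\tau=2^nr^{2/3}$, $n\ge0$. The density of $\xi_t$ is at most a constant times that of a single Gaussian vector $\xi$ with covariance $C\tau^3\mathrm{Id}$. The line $x+\xi+\mathbb Rv$ meets $B(y,r)$ with probability $\lesssim(r\tau^{-3/2})^{d-1}$, and in length at most $2r$. These times contribute $\lesssim r\,2^{-3n(d-1)/2}$. Sum over $n$. ∎

### 2.3 Itô's formula

Put
$$\mathcal B_\theta u(s,z)=(\lambda u^G)(s,x)+|v|\int_s^T(\mu u^G)(r,x)\,dr,\qquad\mathcal A_\theta u=b\cdot\nabla_vu-au+\mathcal B_\theta u.$$
Let $M_t[u]$ be $N^{-1}$ times the sum of three martingales:

- the integrals $\sigma\int\nabla_vu\cdot dw^i$ along active tips;
- the compensated sum of $u$ over births;
- the compensated sum of $-u$ over deaths.

Its predictable quadratic variation at time $T$ is
$$\Sigma[u]=N^{-1}Q\big[\sigma^2|\nabla_vu|^2+au^2+\mathcal B_\theta(u^2)\big].$$

Let $\psi$ be Borel and bounded by a polynomial in $|v|$, and let $u=U\psi$. Then
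$$Q[\psi]=p_0(u_0)+Q[\mathcal A_\theta u]+\mathcal N[u],\qquad\mathcal N[u]:=(Q_0-p_0)(u_0)+M_T[u].\tag{4}$$
For $\psi\in C_c^\infty$ this is Itô's formula, because $(\partial_s+\mathcal L)u=-\psi$ and $u_T=0$. Births on the network have been rewritten by Fubini's theorem. By (3), $u$ and $\nabla_vu$ converge under dominated pointwise convergence of $\psi$. The monotone class theorem and truncation give the general case.

The identity $u^2=U(2u\psi-\sigma^2|\nabla_vu|^2)$ holds for smooth $\psi$ and is preserved under the same limits. Applying (4) to $u^2$ gives the energy identity
$$N\Sigma[u]+Q_0(u_0^2)=2Q\big[u\psi-u\,b\cdot\nabla_vu+au^2\big]-M_T[u^2].\tag{5}$$

### 2.4 A positive majorant

Let $\mathcal B$ be $\mathcal B_\theta$ with $\lambda=\mu=1$. Given a number $a_*\ge0$, use (3) to choose $L$ so large that the deterministic positive operator
$$\mathcal K=L(J_{1/2}+\mathcal BJ_1)$$
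satisfies, for $u=U\psi$ and every field under consideration,
$$(1+a_*)|u|+(1+\|F\|_\infty)|\nabla_vu|+\mathcal B_\theta|u|\le\mathcal K|\psi|.\tag{6}$$
Constants may depend on $a_*$. We will fix $a_*$ in terms of the data in §4.3.

For Borel $\Phi\ge0$ with $\Phi/\langle v\rangle$ bounded, define
$$\Psi=\sum_{n\ge0}(2\mathcal K)^n\Phi,\qquad W=U\Psi,\qquad H=J_1\Psi,\qquad A=p_0(W_0).$$
Thus $\Psi=\Phi+2\mathcal K\Psi$ and $W\lesssim H$.

**Lemma 3.**

(i) If $\Phi\le1_I(s)\langle v\rangle$, then $\mathcal K\Psi\lesssim|I|^{1/2}\langle v\rangle$, and $\Psi=0$ after time $\sup I$.

(ii) If $p_0$ has a bounded density, then $A\lesssim\iint\Phi\,m\,dz\,ds$.

(iii) If $\Phi\le|v|1_{B(y,r)}(x)$ with $r\le2$, then $H\lesssim r$.

*Proof.* (i) In the norm $\sup_z|\cdot|/\langle v\rangle$, the operator $\mathcal K$ is dominated by the backward Volterra kernel $C(r-s)^{-1/2}$. So the series converges and defines a bounded operator. Apply that operator to $\mathcal K\Phi\lesssim|I|^{1/2}\langle v\rangle$.

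For the other two parts, note that $H=J_1(\Phi+2L\mathcal BH)+2LJ_{1/2}H$. Iterating the last term and using $\sum_n(2L)^nJ_{1+n/2}\lesssim J_1$, we get
$$H\lesssim J_1\Phi+J_1\mathcal BH.\tag{7}$$

(ii) Start the free process from the measure $e^{-|x|}1_{|v|\le R}\,dz$. By the explicit formulas in §2.2, its density at time $t$ is at most $Cm\,\mathbb Ee^{|\xi_t|+|\zeta_t|}\lesssim m$.

Let $n(s)=\int e^{-|x|}1_{|v|\le R}H(s,z)\,dz$, which is bounded by (i). Since $G\lesssim1_{|v|\le R}$, inequality (7) gives
$$n(s)\lesssim\iint\Phi\,m+\int_s^Tn(r)\,dr.$$
Apply Gronwall's lemma and $A\lesssim n(0)$.

(iii) From a state with $|v|\le R$, the free process reaches $B(y,r)$ before time $T$ with probability $\lesssim e^{-|x-y|}$. Lemma 2 and the strong Markov property give $(J_1\Phi)^G\lesssim re^{-|x-y|}$.

For $\ell<\infty$, let $n(s)=\sup_{s'\ge s,\,x}e^{|x-y|\wedge\ell}H^G(s',x)$, which is finite. For $|v|\le R$ we have $\mathbb E[\langle V_t\rangle e^{|X_t-x|}]\lesssim1$. Hence (7) gives $n(s)\lesssim r+\int_s^Tn$, uniformly in $\ell$. It follows that $H^G\lesssim re^{-|x-y|}$.

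Using (7) and Lemma 2 again,
$$H\lesssim r+rJ_1\big(\langle v\rangle e^{-|x-y|}\big)\lesssim r.$$
The last step uses $e^{-|x-y|}=\int_0^\infty e^{-\tau}1_{B(y,\tau)}(x)\,d\tau$ and Lemma 2 at every radius. ∎

## 3. A Rosenthal inequality for the interacting system

We use the Burkholder–Rosenthal inequality [12] in its standard continuous-time form. If a martingale $M$ starts at $0$, has jumps at most $\kappa$, and has predictable quadratic variation $\Sigma$ at time $T$, then for $q\ge2$
$$\mathbb E|M_T|^q\le C_q\big(\mathbb E\Sigma^{q/2}+\kappa^{q-2}\mathbb E\Sigma\big).\tag{8}$$

**Lemma 4.** With the notation of §2.4,
$$Q[\Phi]\le2A+2\mathcal N[W],\qquad\text{and hence}\qquad\mathbb EQ[\Phi]\le2A.\tag{9}$$
Suppose also that $W\le N\kappa$. If $|\psi|\le\Psi$, $u=U\psi$ and $q\in\{2,4,8,\dots\}$, then
$$\mathbb E|\mathcal N[u]|^q\lesssim s_q:=(A\kappa)^{q/2}+A\kappa^{q-1}.\tag{10}$$

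*Proof.* By (6), $b\cdot\nabla_vW+\mathcal B_\theta W\le\mathcal K\Psi\le\Psi/2$. Applying (4) to $\Psi$ therefore gives
$$Y:=Q[\Psi/2+aW]\le A+\mathcal N[W].\tag{11}$$
This proves (9). The death rate appears on the left of (11), which is why we need no upper bound on it.

Next, $|u|\le W\le N\kappa$ and $|b\cdot\nabla_vu|\le\Psi$. So (5) gives
$$\Sigma[u]\le8\kappa Y-M'_T,\qquad M'=M[u^2]/N.\tag{12}$$
The martingale $M'$ has jumps at most $\kappa^2$ and predictable quadratic variation at most $4\kappa^2\Sigma[u]$. Taking expectations in (11) and (12) gives $\mathbb E\Sigma[u]\le8A\kappa$.

Since $p_0(u_0^2)\le N\kappa A$, Rosenthal's inequality for independent variables gives $\mathbb E|(Q_0-p_0)(u_0)|^q\lesssim s_q$ for every $q\ge2$.

We now prove by induction that
$$\mathbb E|\mathcal N[u]|^q+\mathbb E\Sigma[u]^{q/2}\lesssim s_q$$
for all such $u$, including $u=W$. The case $q=2$ has just been shown. Assume the claim for $q$. Then (11) gives $\mathbb EY^q\lesssim A^q+s_q$. By (12), and (8) applied to $M'$,
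$$\mathbb E\Sigma[u]^q\lesssim\kappa^q(A^q+s_q)+\kappa^qs_q+\kappa^{2q-2}A\kappa\lesssim s_{2q}.$$
Here we used $r^{q/2}\le r+r^q$ with $r=A/\kappa$. Finally, $M[u]$ has jumps at most $\kappa$, so (8) with exponent $2q$ completes the induction. ∎

## 4. Duality and the limit system

### 4.1 Decomposition of the error

Let $\bar\theta$ be a frozen field with $\bar a\le a_*$. Let $p$ solve the linear equation obtained by using $\bar\theta$ for the coefficients in the first line of (1). As in §2.3, $p$ satisfies (4), with $\bar\theta$ and without $\mathcal N$, whenever $\psi/\langle v\rangle$ is bounded.

For $|\phi|\le\Phi$ define
$$\psi^\phi=\sum_{n\ge0}(\mathcal A_{\bar\theta}U)^n\phi,\qquad u^\phi=U\psi^\phi.$$
By (6), $|\psi^\phi|\le\Psi$. Also $\psi^\phi=\phi+\mathcal A_{\bar\theta}u^\phi$. Thus (4) gives
$$p[\phi]=p_0(u_0^\phi),\qquad Q[\phi]-p[\phi]=\mathcal M(\phi)+\mathcal R(\phi),\tag{13}$$
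where
$$\mathcal M(\phi)=\mathcal N[u^\phi],\qquad\mathcal R(\phi)=Q\big[(\mathcal A_\theta-\mathcal A_{\bar\theta})u^\phi\big].$$

For each realization, $\mathcal R$ is linear and continuous under dominated pointwise convergence. It is therefore a signed measure on $[0,T]\times\mathbb R^{2d}$. We use the version of $\mathcal M$ given by the signed measure $Q-p-\mathcal R$.

Put
$$D(t)=\int_0^t\Big(Q_s\big(\langle v\rangle|\theta-\bar\theta|(s)\big)+\Lambda_s\big(|\theta-\bar\theta|(s)\big)\Big)ds.$$
If $|\phi|\le1_I\langle v\rangle$, then (6) and Lemma 3(i) give $|u^\phi|+|\nabla_vu^\phi|\lesssim|I|^{1/2}\langle v\rangle$, and $u^\phi=0$ after $\sup I$. This has two consequences:
$$\int_{[0,t]\times\mathbb R^{2d}}\langle v\rangle\,d|\mathcal R|\lesssim\sqrt t\,D(t),\tag{14}$$
$$\|\mathcal M(\phi)\|_q\lesssim(|I|/N)^{1/2}\qquad\text{if }|\phi|\le1_I\langle v\rangle.\tag{15}$$
For (15), note that each tip is born and dies at most once. The optional quadratic variation of $M[u^\phi]$ is thus $\lesssim|I|\,\Xi/N$, and the Burkholder–Davis–Gundy (BDG) inequality applies. The initial term is an average of centred i.i.d. variables bounded by $C|I|^{1/2}$.

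### 4.2 The growth factor

Let $c,\bar c$ correspond to bounded absorption rates $\eta_1,\bar\eta_1\ge0$, with $\bar\eta_1\lesssim1$. We have $0\le c\le\|c_0\|_\infty+T\|S\|_\infty$, and
$$(\partial_t-\nu\Delta+\bar\eta_1)(c-\bar c)=-e_1c.$$
Let $g_r$ be the heat kernel of $\nu\Delta$. The Feynman–Kac formula gives $|c-\bar c|(t)\lesssim\int_0^tg_r*|e_1(t-r)|\,dr$. Duhamel's formula and $g_r+\sqrt r\,|\nabla g_r|\lesssim g_{2r}$ then give
$$\big(|c-\bar c|+|\nabla c-\nabla\bar c|\big)(t)\lesssim\int_0^tr^{-1/2}g_{2r}*|e_1(t-r)|\,dr.\tag{16}$$
By the Lipschitz assumptions, the associated fields satisfy $|\theta-\bar\theta|\lesssim\mathcal E$.

### 4.3 Well-posedness

**Proposition 5.** System (1) has a unique solution in setting (A), and in setting (B) for $0\le\varepsilon\le1$. It satisfies $\bar\eta_j\lesssim1$. In (B), $p$ has a density $\lesssim m$, uniformly in $\varepsilon$.

*Proof.* For a frozen field, the mean of the corresponding particle system solves the linear equation. By the first identity in (13), it is the only solution. Lemma 1 gives $p_t(\langle v\rangle)\lesssim1$. In (B), (9) and Lemma 3(ii), used with $a_*=0$, give $p\lesssim m$.

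These bounds do not depend on the frozen field. So there is a constant $C_*$ such that every linear solution has $K_j*\rho\le C_*$, and in (B) also $\rho\le C_*e^{-|x|}$. From now on, fix $a_*=\max_{[0,C_*]}h$.

Let $p'$ be a second linear solution, with field $\theta'$ and initial law $p_0'$. The derivation of (13) and (14) gives
$$\int_{[0,t]\times\mathbb R^{2d}}\langle v\rangle\,d|p'-p|\lesssim\|p_0'-p_0\|_{TV}+D'(t),\tag{17}$$
where $D'$ is $D$ with $(p',\theta')$ in place of $(Q,\theta)$. Moreover,
$$D'(t)\lesssim\int_0^t\|(\theta'-\bar\theta)(s)\|_\infty\,ds\ \ \text{in (A)},\qquad D'(t)\lesssim\int_0^t\!\!\int e^{-|x|}|\theta'-\bar\theta|\,dx\,ds\ \ \text{in (B)}.\tag{18}$$

In (B), take $\rho\in C([0,T];L^1)$ with $0\le\rho\le C_*e^{-|x|}$. Form $\bar\eta_j$, $\bar c$ and $\bar\theta$, solve the linear equation, and call the resulting vessel density $\mathcal T\rho$. The map $\mathcal T$ preserves this closed set. By (16)–(18),
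$$\|(\mathcal T\rho-\mathcal T\rho')_t\|_{L^1}\lesssim\int_0^t\sup_{r\le s}\|\rho_r-\rho_r'\|_{L^1}\,ds.$$
So a power of $\mathcal T$ is a contraction. Every solution of (1) lies in this set, which gives existence and uniqueness.

In (A), apply the same argument to continuous pairs $0\le\bar\eta_1,\bar\eta_2\le C_*$, with the supremum norm. ∎

From now on, $p$ solves (1) and $\bar\theta$ is its field.

**Lemma 6.** $\ \mathbb E\sup_t|Q_t(f)-p_t(f)|\lesssim N^{-1/2}+\mathbb ED(T)$.

*Proof.* Subtracting the weak formulations gives
$$(Q_t-p_t)(f)=(Q_0-p_0)(f)+M_t[f]+\mathcal M(\phi^t)+\mathcal R(\phi^t)+O(D(T)),$$
where
$$\phi^t(s,z)=1_{s\le t}\Big(\mathcal Lf+\bar b\cdot\nabla_vf-\bar af+\bar\lambda f^G+|v|f^G\int_s^t\bar\mu(r,x)\,dr\Big).$$
The first two terms have expected supremum $\lesssim N^{-1/2}$, by independence and BDG. By (14), $|\mathcal R(\phi^t)|\lesssim D(T)$.

For $t<t'$ we have $|\phi^{t'}-\phi^t|\lesssim\langle v\rangle(1_{(t,t']}+t'-t)$. So (15) gives $\|\mathcal M(\phi^{t'}-\phi^t)\|_4\lesssim((t'-t)/N)^{1/2}$. Kolmogorov's criterion yields $\mathbb E\sup_t|\mathcal M(\phi^t)|\lesssim N^{-1/2}$. ∎

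Finally, put $\phi_{j,I,y}=1_I(s)|v|K_j(y-x)$ and $\mathcal M_j(I,y)=\mathcal M(\phi_{j,I,y})$. By (13),
$$e_j(t,y)=\mathcal M_j([0,t],y)+\mathcal R(\phi_{j,[0,t],y}).\tag{19}$$

## 5. Proof of Theorem 1

The field $\mathcal M_j([0,t],y)$ vanishes at $t=0$. By (15), its increments have $L^q$ norm $\lesssim N^{-1/2}(|t-t'|^{1/2}+|y-y'|)$.

Take $q>2d+2$. By Kolmogorov's criterion, its supremum over $[0,T]$ times any unit cube has $L^q$ norm $\lesssim N^{-1/2}$. Summing $q$-th powers over cubes, with weights $\langle y\rangle^{-q}$, shows that
$$\mathfrak m=\sup_{j,t,y}\frac{|\mathcal M_j([0,t],y)|}{\langle y\rangle}\qquad\text{satisfies}\qquad\|\mathfrak m\|_q\lesssim N^{-1/2}.$$

Let $E(t)=\sup_{s\le t,\,y}\mathcal E(s,y)/\langle y\rangle$. By (14), (16), (19) and Lemma 1,
$$E(t)\lesssim\mathfrak m+D(t),\qquad D(t)\lesssim\Xi\int_0^tE(s)\,ds.$$
On the event $\{\Xi\le\mathbb E\Xi+1\}$, Gronwall's lemma gives $D(T)\lesssim\mathfrak m$. The complement has probability $\lesssim1/N$ by Chebyshev's inequality, and $D(T)\lesssim\Xi^2$ always. By Cauchy–Schwarz, $\mathbb ED(T)\lesssim N^{-1/2}$. This bounds $\mathbb EE(T)$, and Lemma 6 finishes the proof. ∎

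## 6. Proof of Theorem 2

### 6.1 Upper bound

For a function $g(s,x)$, put
$$g^*_t(y)=\sup_{s\le t,\ |x-y|\le\varepsilon}|g(s,x)|,\qquad [\![g]\!]_t=\int g_t^*(y)\,dy.$$
Spatial convolution with a probability density does not increase this norm. So (16) gives
$$[\![\theta-\bar\theta]\!]_t\lesssim[\![\mathcal E]\!]_t\lesssim[\![e_1]\!]_t+[\![e_2]\!]_t.\tag{20}$$

**Step 1: the error is controlled by $D$.** Both $|\phi_{j,I,y}|$ and $\varepsilon|\nabla_y\phi_{j,I,y}|$ are bounded by
$$\Phi=C\varepsilon^{-d}1_I\,|v|\,1_{B(y,\varepsilon)}.$$
For this $\Phi$, Lemma 3 gives $A\lesssim|I|e^{-|y|}$ and $W\lesssim\varepsilon^{1-d}=N\delta^2$. Apply (10) to $\mathcal M_j$ and $\varepsilon\nabla_y\mathcal M_j$, and then Morrey's inequality on $B(y,\varepsilon)$. For a power of two $q>d$, we obtain
$$\mathbb E\sup_{|x-y|\le\varepsilon}|\mathcal M_j(I,x)|^q\lesssim\delta^q(|I|+\delta^2)^{q/2}e^{-|y|}.\tag{21}$$

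Fix $t$. Choose $n$ with $2^{-n}\le\delta^2<2^{1-n}$, and let $t_l=lt2^{-n}$ for $0\le l\le2^n$. Each $[0,t_l]$ is a union of dyadic subintervals of $[0,t]$, at most one from each generation $i\le n$. Since $q>2$, (21) gives
$$\Big\|\max_l\sup_{|x-y|\le\varepsilon}|\mathcal M_j([0,t_l],x)|\Big\|_q\lesssim\delta e^{-|y|/q}\sum_{i\le n}2^{i/q-i/2}\lesssim\delta e^{-|y|/q}.$$

The corresponding maximum of the $\mathcal R$ term in (19) is at most
$$C\varepsilon^{-d}\int1_{s\le t}\,|v|\,1_{B(y,2\varepsilon)}(x)\,d|\mathcal R|.$$
By (14), its integral over $y$ is $\lesssim D(t)$.

Both $\eta_j$ and $\bar\eta_j$ increase in time, and $p\lesssim m$. So for $s\in[t_l,t_{l+1}]$,
$$|e_j(s,x)|\le|e_j(t_l,x)|+|e_j(t_{l+1},x)|+C2^{-n}e^{-|x|}.$$
Combining these estimates with (19) and (20) gives
$$\mathbb E[\![\mathcal E]\!]_t\lesssim\delta+\mathbb ED(t).\tag{22}$$

**Step 2: occupation of small balls.** Let $O_I(y)=\varepsilon^{-d}Q[1_I\langle v\rangle1_{B(y,2\varepsilon)}]$. We claim that
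$$O_I(y)\le C|I|+\Upsilon_I(y),\qquad\|\Upsilon_I(y)\|_2\lesssim\delta|I|^{1/2}e^{-|y|/2}.\tag{23}$$

By (9) and Lemma 3(ii), $Q[1_{v=0}]=0$ almost surely. For $v\neq0$,
$$\langle v\rangle\le2|v|+\sum_{n\ge0}2^{n+1}|v|1_{|v|\le2^{-n}}.$$
Multiply by $\varepsilon^{-d}1_I1_{B(y,2\varepsilon)}$ and apply Lemmas 3 and 4 to each term. The $n$-th term has $A\lesssim2^{-nd}|I|e^{-|y|}$ and $\kappa\lesssim2^n\delta^2$. The term $2|v|$ obeys the bounds for $n=0$.

The noise term in (9) therefore has $L^2$ norm $\lesssim2^{-n(d-1)/2}\delta|I|^{1/2}e^{-|y|/2}$. Summing over $n$ proves (23).

**Step 3: closing the estimate.** Let $I=[t,t']$ and $\Theta=(\theta-\bar\theta)^*_{t'}$. For $s\le t'$,
$$|\theta-\bar\theta|(s,x)\lesssim\varepsilon^{-d}\int_{B(x,\varepsilon)}\Theta(y)\,dy.$$
Hence, by (23),
$$D(t')-D(t)\lesssim\int\Theta\,\big(O_I+|I|O_{[0,T]}\big)dy\lesssim|I|\int\Theta\,dy+\int\Theta\,\big(\Upsilon_I+|I|\Upsilon_{[0,T]}\big)dy.$$

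The only unbounded component of $\theta$ is $a\lesssim1+\eta_2$. So $\Theta(y)\lesssim1+O_{[0,T]}(y)$, and $\|\Theta(y)\|_2\lesssim1$. Using (20), and Cauchy–Schwarz at each $y$, we get
$$\mathbb ED(t')-\mathbb ED(t)\lesssim|I|\,\mathbb E[\![\mathcal E]\!]_{t'}+\delta|I|^{1/2}.\tag{24}$$

With (22), this gives
$$\mathbb ED(t')\le\mathbb ED(t)+C|I|\,\mathbb ED(t')+C\delta.$$
All terms are finite by Lemma 1. Iterating over a fixed number of intervals with $C|I|\le1/2$ yields $\mathbb ED(T)\lesssim\delta$. The upper bound follows from (22), Lemma 6 and $N^{-1/2}\le\delta$.

### 6.2 Lower bound

We choose a small time $t$ first, and then take $\varepsilon$ and $\delta$ small depending on $t$. Implicit constants do not depend on $t$.

Let $\phi=\Phi=\phi_{j,[0,t],y}$, $\psi=\psi^\phi$ and $u=u^\phi$. All of these depend on $y$, and $\int\phi\,dy=1_{[0,t]}|v|$.

By (24) and the upper bound, $\mathbb ED(t)\lesssim\sqrt t\,\delta$. So (14) gives
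$$\mathbb E\int|\mathcal R(\phi)|\,dy\lesssim t\delta.\tag{25}$$
We show that the contribution of $\mathcal M(\phi)$ is at least of order $\sqrt t\,\delta$.

Take expectations in (5) and drop $au^2\ge0$. This gives
$$N\,\mathbb E\mathcal M(\phi)^2\ge2\,\mathbb EQ[\phi\,U\phi]+2\,\mathbb EQ\big[\phi\,U(\psi-\phi)+u(\psi-\phi-b\cdot\nabla_vu)\big]-A^2.\tag{26}$$

*The error terms in (26).* By (6), both $|\psi-\phi|$ and $|b\cdot\nabla_vu|$ are at most $\mathcal K\Psi$. Lemma 3 gives $|u|\lesssim H\lesssim\varepsilon^{1-d}1_{[0,t]}$. Hence
$$|U(\psi-\phi)|\lesssim J_{1/2}H+J_1\mathcal BH\lesssim\sqrt t\,\varepsilon^{1-d}\langle v\rangle.$$
By Tonelli's theorem and Lemma 3(i), $\int\mathcal K\Psi\,dy\lesssim\sqrt t\,\langle v\rangle1_{[0,t]}$. Also $\int A^2dy\lesssim t^2$, and $\mathbb EQ[1_{[0,t]}\langle v\rangle^2]\lesssim t$. After integration in $y$, the last two terms of (26) are therefore $O(t^{3/2}\varepsilon^{1-d})$.

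*The main term in (26).* There is $r_0>0$ such that
$$\int K_j(y-x)K_j(y-x')\,dy\gtrsim\varepsilon^{-d}\qquad\text{for }|x-x'|\le r_0\varepsilon.$$
From any state $(x,v)$, the free path leaves $B(x,r_0\varepsilon)$ within time $t/2$ with probability at least $1-C(\varepsilon t^{-3/2})^d\ge1/2$. It then has length at least $r_0\varepsilon$ in that ball. Therefore
$$\int\phi\,U\phi\,dy\gtrsim\varepsilon^{1-d}|v|1_{[0,t/2]}.$$

Let $f_0=|v|^2/(1+|v|^2)\le|v|$. Then $p_0(f_0)>0$. The weak equation and the upper bound give $\mathbb EQ_s(f_0)\ge p_0(f_0)-C(s+\delta)$. So the main term, integrated in $y$, is $\gtrsim t\varepsilon^{1-d}$.

*Conclusion.* For small $t$ we have shown that $\int\mathbb E\mathcal M(\phi)^2dy\gtrsim t\delta^2$. If $\delta^2\le t$, then (10) gives $\int\mathbb E\mathcal M(\phi)^4dy\lesssim t^2\delta^4$. By Hölder's inequality,
$$\int\mathbb E|\mathcal M(\phi)|\,dy\ge\frac{\big(\int\mathbb E\mathcal M(\phi)^2dy\big)^{3/2}}{\big(\int\mathbb E\mathcal M(\phi)^4dy\big)^{1/2}}\gtrsim\sqrt t\,\delta.$$
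For a small fixed $t=t_0$, this is at least twice the bound in (25). Now (19) gives the lower bound. ∎

## 7. Proof of Theorem 3

**(a)** Let $|\xi|\le\varepsilon$. The translate of $(p^0,c^0)$ by $\xi$ in $x$ solves the local system with translated $p_0$, $c_0$ and $S$. The translation changes $c_0$ by $O(\varepsilon)$ in $C_b^1$, and $S$ by $O(\varepsilon)$ in $L^\infty$. This adds $O(\varepsilon)$ to the right side of (16). Then (17), (18) and Gronwall's lemma give
$$\sup_t\|\rho_t^0(\cdot+\xi)-\rho^0_t\|_{L^1}\lesssim\omega(\varepsilon).$$

Let $(p,\rho,\bar c)$ be the solution with kernels of width $\varepsilon$. Averaging the last bound against $K_j$ gives
$$\|K_j*\rho_t-\rho_t^0\|_{L^1}\le\|\rho_t-\rho_t^0\|_{L^1}+C\omega(\varepsilon).$$
Apply (16)–(18) and Gronwall's lemma again, now to $p$ and $p^0$. We obtain
$$\iint\langle v\rangle|p-p^0|\,dz\,ds+\sup_t\Big(\sum_j\|\bar\eta_j(t)-\rho^0_t\|_{L^1}+\|\bar c(t)-c^0(t)\|_{W^{1,1}}\Big)\lesssim\omega(\varepsilon).$$
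Subtracting the weak equations then gives $\sup_t|p_t(f)-p_t^0(f)|\lesssim\omega(\varepsilon)$. Combine these bounds with Theorem 2.

**(b)** By (a), only the convergence of $c$ in $C_b^1$ remains. Take a power of two $q>d+1$. By (9) and (10), $\mathbb E\eta_1(T,y)^q\lesssim e^{-|y|}$. Since $\eta_1$ increases in time, $\sup_t\|\eta_1(t)-\rho_t^0\|_{L^q}$ is bounded in probability.

Interpolating with (a), we find that $\sup_t\|\eta_1(t)-\rho_t^0\|_{L^{d+1}}\to0$ in probability. By (16) and Hölder's inequality, this quantity controls $\sup_t\|c(t)-c^0(t)\|_{C_b^1}$, because $r^{-1/2-d/(2d+2)}$ is integrable at $0$.

**(c)** Suppose that (2) holds and that $N\varepsilon^{d-1}\le\ell<\infty$ along a subsequence. Let
$$n_N(t)=\mathbb E\int_0^tQ_s(a)\,ds,$$
the expected number of deaths by time $t$, divided by $N$. Mass balance gives
$$n_N(t)=1-\mathbb EQ_t(1)+\mathbb E\int_0^tQ_s(\alpha(c))\,ds+\mathbb E\int_0^t\Lambda_s(\beta(c))\,ds.$$
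The last term is $O(t^2)$. The other terms converge, by (2) and the uniform integrability from Lemma 1. Mass balance for $p^0$, together with $\rho_s^0\lesssim s$ and $h(0)=0$, gives
$$\limsup_Nn_N(t)\le\int_0^tp_s^0\big(h(\rho_s^0)\big)\,ds+Ct^2\lesssim t^2.\tag{27}$$

We now show that each tip's own vessel causes more deaths than (27) allows. Choose $r_0\in(0,1]$ and $\gamma_1>0$ with $\chi_2\ge\gamma_1$ on $B(0,r_0)$. Consider an initial tip that is active at time $s$ and satisfies $|X_s-X_0|\ge\varepsilon$. Its vessel has length at least $r_0\varepsilon$ in $B(X_s,r_0\varepsilon)$. Thus
$$\eta_2(s,X_s)\ge\frac{\gamma_1r_0}{N\varepsilon^{d-1}},$$
and its death rate is at least $a_0:=h(\gamma_1r_0/\ell)>0$.

Continue this tip freely after its death. Its added drift is bounded, so by Girsanov's theorem its law has a density, bounded in $L^2$, with respect to the free law. Hence, for each $s>0$,
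$$\mathbb P(|X_s-X_0|<\varepsilon)\lesssim(\varepsilon s^{-3/2})^{d/2}\to0.$$
The expected fraction of initial tips that have died by time $t$ is at most $n_N(t)$. Therefore
$$n_N(t)\ge a_0t\,(1-n_N(t))-o(1).$$
So $\liminf_Nn_N(t)\ge a_0t/(1+a_0t)$ along the subsequence. For small $t$ this contradicts (27). ∎
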